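\documentclass[11pt,leqno]{article}

\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\letk}{\ensuremath{LET_{K}}}
\newcommand{\letkp}{\ensuremath{LET_{K}^{+}}}
\newcommand{\letfm}{\ensuremath{LET_{F}^{-}}}
\newcommand{\letfp}{\ensuremath{LET_{F}^{+}}}
\newcommand{\lets}{\textit{LET}s}
\newcommand{\con}{\ensuremath{{\circ}}}
\newcommand{\bo}{\mathsf{b}}
\newcommand{\nei}{\mathsf{n}}
\newcommand{\Bs}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ND}{\mathrm{ND}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lg}{\mathbf{L}}
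\newcommand{\For}{\mathit{For}}
\newcommand{\Tab}{\mathit{Tab}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{\textbf{On finitely-valued logics of evidence and truth: propagation rules and the extensions of \letkp}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which rules of propagation of classicality turn the logic of evidence and truth \letk\ into a finitely-valued logic. Coniglio and Rodrigues proved that one particular set of such rules gives a six-valued logic, \letkp. We obtain a necessary and sufficient condition for an arbitrary set, which can be checked on the truth-tables. If finitely many values suffice then 18 suffice, and this bound is optimal. No weakening of the propagation rules of \letkp\ is finitely-valued or algebraizable. For natural deduction rules of unrestricted form, we characterize finite-valuedness by the derivability of explicit rules and show that it is undecidable. We then extend the completeness theorem of \letkp\ to all of its extensions, finitary or not. There are exactly 430 of them. Each is finitely axiomatizable and is sound and complete for a finite set of matrices with at most 150 values, and this bound is also optimal. The criteria for finite-valuedness hold for the implication-free logic \letfm\ as well.
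\end{abstract}

\section*{Introduction}

In the logics of evidence and truth (\lets), the Belnap-Dunn logic is equipped with a classicality operator \con, subject to the inferences
\begin{enumerate}
\item $\con A, A, \neg A \vdash B$,
\item $\con A \vdash A \lor \neg A$.
\end{enumerate}
A sentence $\con A$ is read as saying that the available information on $A$ is reliable. The basic system of this kind is \letfm, and \letk\ is its expansion by a classical implication. Neither says how the reliability of a compound sentence depends on that of its parts. Coniglio and Rodrigues \cite{CR} supplied \emph{rules of propagation of classicality} for this purpose. Their main theorem states that the resulting logics, \letfp\ and \letkp, are sound and complete for a six-valued deterministic matrix. They also proved that \letkp\ is algebraizable.

Later work has added quantifiers \cite{RC} and modalities \cite{MRCF} to this semantics, and has considered other implications over the same six values \cite{GMMR}. To our knowledge, it has not been determined which propagation rules lead to a finite deterministic semantics, nor whether such a semantics survives when \letkp\ is strengthened. Our aim is to answer both questions. We prove the following.
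\begin{enumerate}[(A)]
\item An arbitrary set of propagation rules, added to \letk, gives a finitely-valued logic if and only if its tables are \emph{nearly deterministic}, if and only if the logic is finitely equivalential. In that case 18 values suffice, and 17 may not (Theorem~\ref{thm.main}, Proposition~\ref{prop.18}). The completeness theorem of \cite{CR} is one instance of this result, and none of its rules can be weakened (Corollary~\ref{cor.minimal}).
\item A set of natural deduction rules of any form gives an $n$-valued logic if and only if it derives an explicit finite set of rules $\Tab_n$ (Theorem~\ref{thm.tab}). However, no algorithm decides whether the logic is finitely-valued (Theorem~\ref{thm.undec}), so no effective criterion like (A) covers all rules.
\item Every extension of \letkp\ is finitely axiomatizable and finitely-valued. There are exactly 430 extensions; 150 values always suffice, and 149 may not (Theorems~\ref{thm.ext} and~\ref{thm.count}, Proposition~\ref{prop.150}).
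\end{enumerate}

The paper proceeds as follows. Section~\ref{sec.six} collects what we need from \cite{CR}. Section~\ref{sec.rules} deals with arbitrary rules and proves (B). Section~\ref{sec.prop} is devoted to propagation rules and proves (A). In Section~\ref{sec.ext} we describe the connectives definable in \letkp\ and derive (C). Section~\ref{sec.letf} explains which results remain true when the implication is dropped.

\section{Six scenarios and their semantics}\label{sec.six}

Let $\For$ be the algebra of formulas over $\{\land,\lor,\to,\neg,\con\}$ and a denumerable set of variables. By a \emph{logic} we mean a structural Tarskian consequence relation on $\For$, not necessarily finitary. The logic \letk\ is presented in \cite[Definition~2.1]{CR} by a natural deduction system which includes the usual rules for $\land$ and $\lor$.\footnote{Numbered references to \cite{CR} follow the arXiv version.}

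\begin{definition}\label{def.bival}
A \emph{bivaluation} is a map $\rho:\For\to\{0,1\}$ that evaluates $\land,\lor,\to$ classically and satisfies:
\begin{itemize}
\item[] $\rho(\neg\neg A)=\rho(A)$, \quad $\rho(\neg(A\to B))=\rho(A\land\neg B)$,
\item[] $\rho(\neg(A\land B))=\rho(\neg A\lor\neg B)$, \quad $\rho(\neg(A\lor B))=\rho(\neg A\land\neg B)$,
\item[] if $\rho(\con A)=1$, then $\rho(A)\neq\rho(\neg A)$.
\end{itemize}
\end{definition}

The triple $v_\rho(A)=(\rho(A),\rho(\neg A),\rho(\con A))$ is then one of the six \emph{snapshots}
\[
\begin{array}{lll}
T=(1,0,1), & T_0=(1,0,0), & \bo=(1,1,0),\\
F=(0,1,1), & F_0=(0,1,0), & \nei=(0,0,0).
\end{array}
\]
They form the set $\Bs$. The designated ones form $\D=\{T,T_0,\bo\}$, and $\ND=\Bs\setminus\D$. The non-deterministic matrix (Nmatrix) $\M_K$ has the entries
\[
\begin{array}{ll}
z\land w=(z_1\sqcap w_1,\ z_2\sqcup w_2,\ \_\,), & \neg z=(z_2,\ z_1,\ \_\,),\\
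z\lor w=(z_1\sqcup w_1,\ z_2\sqcap w_2,\ \_\,), & \con z=(z_3,\ \_\,,\ \_\,),\\
z\to w=((1-z_1)\sqcup w_1,\ z_1\sqcap w_2,\ \_\,), &
\end{array}
\]
where $\sqcap,\sqcup$ are minimum and maximum, and each expression stands for the set of all snapshots of that form. A \emph{valuation} over an Nmatrix gives to each compound formula a value from the entry determined by the values of its immediate subformulas.

\begin{theorem}[{\cite[Theorem~2.9, Propositions~2.14 and~2.16]{CR}}]\label{thm.letk}
$\Gamma\vdash_{\letk}A$ iff every bivaluation that satisfies $\Gamma$ satisfies $A$. The map $\rho\mapsto v_\rho$ is a bijection between bivaluations and valuations over $\M_K$, whose inverse takes first coordinates.
\end{theorem}

We shall identify $\rho$ with $v_\rho$. Put $A^T=\con A\land A$ and $A^F=\con A\land\neg A$. The logic \letkp\ results from adding to \letk\ the set $R^+$ of fifteen rules consisting of the axiom $\con\con p$, both directions of $\con p\dashv\vdash\con\neg p$, and both directions of
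\[
\begin{array}{ll}
(p\land q)^T\dashv\vdash p^T\land q^T, & (p\land q)^F\dashv\vdash p^F\lor q^F,\\
(p\lor q)^T\dashv\vdash p^T\lor q^T, & (p\lor q)^F\dashv\vdash p^F\land q^F,\\
(p\to q)^T\dashv\vdash p^F\lor q^T, & (p\to q)^F\dashv\vdash p\land q^F.
\end{array}
\]
These are the introduction and elimination rules of \cite[Definition~3.2]{CR}, written in another form.

\begin{definition}\label{def.m6}
The matrix $\M_6$ has domain $\Bs$ and designated set $\D$. Its operations $\land$ and $\lor$ are the infimum and supremum of the order $F<F_0<\bo,\nei<T_0<T$, in which $\bo$ and $\nei$ are incomparable. Negation exchanges $T$ with $F$ and $T_0$ with $F_0$, and fixes $\bo$ and $\nei$. Finally,
\[
\con a=\begin{cases}T&\text{if }a\in\{T,F\},\\F&\text{otherwise,}\end{cases}
\qquad
a\to c=\begin{cases}c&\text{if }a\in\D,\\T&\text{if }a=F\text{ or }c=T,\\T_0&\text{otherwise.}\end{cases}
\]
\end{definition}

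\begin{theorem}[{\cite[Theorems~3.12, 3.15 and~3.18]{CR}}]\label{thm.CR}
For every set $\Gamma\cup\{A\}$ of formulas, $\Gamma\vdash_{\letkp}A$ iff $\Gamma\models_{\M_6}A$. Moreover, \letkp\ is algebraizable in the sense of Blok and Pigozzi \cite{BP}.
\end{theorem}

\begin{definition}
A logic is \emph{$n$-valued} ($n\geq1$) if it is determined by a set of deterministic matrices with at most $n$ elements each. It is \emph{finitely-valued} if it is $n$-valued for some $n$.
\end{definition}

Up to isomorphism such a set is finite, so a finitely-valued logic is finitary and decidable. A logic that is not finitely-valued has, in particular, no single finite characteristic matrix. In our positive results we shall say when a single matrix is enough.

\section{Adding arbitrary rules to \letk}\label{sec.rules}

\begin{definition}
A \emph{rule} is an expression $\Gamma\rhd\Delta$, where $\Gamma$ and $\Delta$ are finite sets of formulas and $\Delta\neq\emptyset$. For a set $R$ of rules, $\letk+R$ is the natural deduction system of \letk\ with the following additional inferences, for each $\Gamma\rhd\Delta$ in $R$, each substitution $\sigma$ and each formula $C$: from the formulas in $\sigma\Gamma$, and from a deduction of $C$ under the hypothesis $\sigma B$ for each $B\in\Delta$, infer $C$ and discharge these hypotheses. Its consequence relation is denoted by $\vdash_R$.

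A bivaluation $\rho$ \emph{violates} $\Gamma\rhd\Delta$ if, for some $\sigma$, it is 1 on $\sigma\Gamma$ and 0 on $\sigma\Delta$. It \emph{respects} $R$ if it violates no rule of $R$.
\end{definition}

Axioms and ordinary rules are the cases in which $\Delta$ is a singleton. Thus $\letkp=\letk+R^+$. Note that if $\rho$ respects $R$, so does $\rho\sigma$ for every substitution $\sigma$.

\begin{proposition}[Soundness and completeness of $\letk+R$]\label{prop.compl}
$\Gamma\vdash_R A$ iff every bivaluation that respects $R$ and satisfies $\Gamma$ satisfies $A$.
\end{proposition}
\begin{proof}
Soundness is proved by induction on deductions. Suppose that $\Gamma\nvdash_R A$, and let $\Theta\supseteq\Gamma$ be maximal with $\Theta\nvdash_R A$. Then $\Theta$ is deductively closed, and $\Theta,B\vdash_R A$ for every $B\notin\Theta$. Hence the characteristic function $\rho$ of $\Theta$ violates no rule of $R$. For the same reason, by the elimination rule for $\lor$, we have $\bigvee\Phi\notin\Theta$ for every finite non-empty $\Phi$ disjoint from $\Theta$. By Theorem~\ref{thm.letk}, some bivaluation is 1 on $\Theta$ and 0 on $\Phi$. So $\rho$ agrees with some bivaluation on any given finite set of formulas. Each clause of Definition~\ref{def.bival} involves finitely many formulas, and therefore $\rho$ is a bivaluation. It satisfies $\Gamma$ but not $A$.
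\end{proof}

\subsection{The finitely-valued systems}

A \emph{context} $C[\,\cdot\,]$ is a formula with exactly one occurrence of a hole. Its \emph{depth} is the number of connectives in whose scope the hole lies.

\begin{definition}
Given a bivaluation $\rho$, write $A\sim_\rho B$ if $\rho(C[A])=\rho(C[B])$ for every context $C$. The \emph{index} of $\rho$ is the number of classes of $\sim_\rho$.
\end{definition}

The relation $\sim_\rho$ is a congruence of $\For$, namely the Leibniz congruence of $\rho^{-1}(1)$. Because of the contexts $\neg C$ and $\con C$, we have $A\not\sim_\rho B$ as soon as $v_\rho(C[A])\neq v_\rho(C[B])$ for some $C$.

\begin{proposition}\label{prop.index}
$\letk+R$ is $n$-valued iff every bivaluation that respects $R$ has index at most $n$.
\end{proposition}
\begin{proof}
\emph{`If' part.} For each $\rho$ respecting $R$, consider the matrix on $\For/{\sim_\rho}$ that designates the classes on which $\rho$ is 1. Every valuation over it is a substitution $\sigma$ followed by the quotient map. Since $\rho\sigma$ respects $R$, the matrix is a model of $\vdash_R$. The quotient map refutes every inference that $\rho$ refutes. By Proposition~\ref{prop.compl}, these matrices determine $\vdash_R$.

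\emph{`Only if' part.} Let $\rho$ respect $R$, and suppose that $A_0,\dots,A_n$ are pairwise inequivalent. For $i<j$ choose a context $C_{ij}$ with $\rho(C_{ij}[A_i])\neq\rho(C_{ij}[A_j])$. Among the formulas $C_{ij}[A_i]$ and $C_{ij}[A_j]$, let $\Gamma$ consist of those with value 1 and $\Delta$ of those with value 0. Then $\Gamma\nvdash_R\bigvee\Delta$. In any set of matrices that determines $\vdash_R$ there is thus a matrix with a valuation $h$ that designates all of $\Gamma$ but not $\bigvee\Delta$, and hence no member of $\Delta$. It follows that $h(A_i)\neq h(A_j)$ for $i<j$, so this matrix has more than $n$ elements.
\end{proof}

\begin{definition}
A context is \emph{generic} if it is built from the hole by steps of the forms $\neg C$, $\con C$, $C\,\#\,r$ and $r\,\#\,C$, where $\#$ is binary and $r$ is a new variable each time. The set $\Tab_n$ consists of all rules
\[
\{G_{ij}:0\leq i<j\leq n\}\ \rhd\ \{H_{ij}:0\leq i<j\leq n\}
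\]
such that $\{G_{ij},H_{ij}\}=\{C_{ij}[p_i],C_{ij}[p_j]\}$, where the $C_{ij}$ are generic contexts of depth at most $n$ that share no variables and do not contain $p_0,\dots,p_n$. Rules that differ by a renaming of variables are identified, so $\Tab_n$ is finite.
\end{definition}

\begin{theorem}[Characterization of the $n$-valued systems]\label{thm.tab}
$\letk+R$ is $n$-valued iff $\Gamma\vdash_R\bigvee\Delta$ for every rule $\Gamma\rhd\Delta$ of $\Tab_n$. In particular, $\letk+\Tab_n$ is the weakest $n$-valued system of this form.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop.compl}, the condition on the right says that every bivaluation respecting $R$ respects $\Tab_n$. By Proposition~\ref{prop.index}, it is enough to show that $\rho$ respects $\Tab_n$ iff its index is at most $n$.

Define $\sim^k$ in the same way as $\sim_\rho$, using only contexts of depth at most $k$. Every context is a substitution instance of a generic one of the same depth. So $\rho$ violates a rule of $\Tab_n$ iff $\sim^n$ has more than $n$ classes, and in that case the index exceeds $n$.

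Suppose now that $\sim^n$ has at most $n$ classes. The relations ${\sim^0}\supseteq\dots\supseteq{\sim^n}$ cannot all be different, so ${\sim^k}={\sim^{k+1}}$ for some $k<n$. For every $m$, we have $A\sim^{m+1}B$ iff $A\sim^0B$ and $C[A]\sim^m C[B]$ for all $C$ of depth 1. Hence the sequence is constant from $k$ on, and ${\sim_\rho}={\sim^n}$.
\end{proof}

\begin{remark}
The last step is Moore's argument for finite automata \cite{Moore}, and the rules $\Tab_n$ are analogous to the tabularity formulas of modal logic \cite{CZ}. An abstract characterization of finite-valuedness for arbitrary logics was given by Caleiro, Marcelino and Rivieccio \cite{CMR}.
\end{remark}

Recall that a logic is \emph{finitely equivalential} if there is a finite set $E(p,q)$ of formulas in $p,q$ such that $\vdash E(p,p)$, $\ p,E(p,q)\vdash q$, and
\[
E(p_1,q_1),\dots,E(p_k,q_k)\vdash E(\#(p_1,\dots,p_k),\#(q_1,\dots,q_k))
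\]
for every $k$-ary connective $\#$. These conditions imply that $C[p]$ and $C[q]$ are interderivable in the presence of $E(p,q)$, for every context $C$. Every Blok-Pigozzi algebraizable logic is finitely equivalential (see \cite[Chapter~6]{Font}). For a formula $A$ in the variables $p,q$, let $A^*$ be the result of replacing $q$ by $p$.

\begin{proposition}\label{prop.noneq}
Suppose that for every finite set $\Phi$ of formulas in $p,q$ there is a bivaluation $\rho$ respecting $R$ such that $p\not\sim_\rho q$ and $\rho(A)=\rho(A^*)$ for all $A\in\Phi$. Then $\letk+R$ is not finitely equivalential.
\end{proposition}
\begin{proof}
Otherwise take $\Phi=E(p,q)$. Since $\rho$ satisfies $E(p,p)$, it satisfies $E(p,q)$, and so $p\sim_\rho q$.
\end{proof}

\subsection{Finite-valuedness is undecidable}

A \emph{domino system} $\tau$ consists of a set $\{1,\dots,m\}$ of tiles and two binary relations $H,V$ on it. A \emph{tiling} is a map $f:\mathbb{N}^2\to\{1,\dots,m\}$ such that $(f(k,l),f(k+1,l))\in H$ and $(f(k,l),f(k,l+1))\in V$ for all $k,l$. By Berger's theorem \cite{Berger}, the set of domino systems without a tiling is complete among the recursively enumerable sets.\footnote{Berger's theorem concerns the plane. By K\"onig's lemma, the plane can be tiled iff the quadrant can.}

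\begin{theorem}\label{thm.undec}
From a domino system $\tau$ one can compute a finite set $R_\tau$ of rules such that:
\begin{enumerate}[(1)]
\item if $\tau$ has no tiling, then $\letk+R_\tau$ coincides with \letkp;
\item if $\tau$ has a tiling, then $\letk+R_\tau$ is neither finitely-valued nor finitely equivalential.
\end{enumerate}
Hence, for finite $R$, it is undecidable whether $\letk+R$ is finitely-valued, whether it is six-valued, and whether it is algebraizable. The first of these problems is complete among the recursively enumerable ones.
\end{theorem}
\begin{proof}
Put $t_i(p,q)=\con\neg^i(p\land q)$, where $\neg^i$ stands for $i$ negations. Let $Q$ consist of the rules
\[
\begin{array}{ll}
\rhd\ t_1(p,q),\dots,t_m(p,q), & \\
t_i(p,q),\ t_j(\neg p,q)\ \rhd\ r & \text{for }(i,j)\notin H,\\
t_i(p,q),\ t_j(p,\neg q)\ \rhd\ r & \text{for }(i,j)\notin V.
\end{array}
\]
Rename the variables of $R^+$ so that they do not occur in $Q$. Let $R_\tau$ consist of the rules $\Gamma\cup\Gamma'\rhd\Delta\cup\Delta'$ with $\Gamma\rhd\Delta$ in $R^+$ and $\Gamma'\rhd\Delta'$ in $Q$. Since the variables are disjoint, a bivaluation respects $R_\tau$ iff it respects $R^+$ or respects $Q$.

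(1) Suppose that $\rho$ respects $Q$. For all $k,l$ choose a tile $i=f(k,l)$ with $\rho(t_i(\neg^kp,\neg^lq))=1$. No bivaluation is constantly 1, so $r$ can be replaced by a formula with value 0, and the last two groups of rules show that $f$ is a tiling. Therefore, if there is no tiling, $R_\tau$ and $R^+$ are respected by the same bivaluations.

(2) Let $f$ be a tiling, let $\ell(A)$ be the number of negations with which $A$ begins, and let $p_0,r_0,p_1,r_1,\dots$ be distinct variables. Define $\rho$ to be 0 on variables and to evaluate $\neg,\land,\lor,\to$ classically. Put $\rho(\con C)=1$ exactly when
\[
C=\neg^{f(\ell(A),\ell(B))}(A\land B)\ \text{ for some }A,B,\qquad\text{or}\qquad C=p_k\lor r_k\ \text{ for some }k.
\]
This is a bivaluation, because $\rho(\neg A)\neq\rho(A)$ for all $A$. We have $\rho(t_i(A,B))=1$ iff $i=f(\ell(A),\ell(B))$, and $\ell(\neg A)=\ell(A)+1$. So $\rho$ respects $Q$. The context $\con([\,\cdot\,]\lor r_k)$ separates $p_k$ from every other $p_j$, so the index of $\rho$ is infinite. Moreover, by induction, the value of a formula in $p_0,p_1$ does not change when $p_1$ is replaced by $p_0$. Now apply Propositions~\ref{prop.index} and~\ref{prop.noneq}.

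The undecidability claims follow from (1), (2) and Theorem~\ref{thm.CR}. Finite-valuedness is recursively enumerable by Theorem~\ref{thm.tab}.
\end{proof}

\begin{remark}
Theorem~\ref{thm.undec} is a counterpart for \lets\ of Chagrov's theorem that tabularity of normal modal logics is undecidable (see \cite{CZ}). For a different undecidability result, on the equivalence of finite Nmatrices, see \cite{CFM}.
\end{remark}

\section{Adding propagation rules: eighteen values or infinitely many}\label{sec.prop}

A propagation rule relates the scenario of a compound sentence to the scenarios of its immediate parts.

\begin{definition}\label{def.prop}
Let $\#$ be a connective. Let $Z$ range over $p,q,p\,\#\,q$ if $\#$ is binary, and over $p,\#p$ if it is unary. A \emph{propagation rule for $\#$} is a rule whose formulas are built by means of $\land$ and $\lor$ from the formulas $Z$, $\neg Z$ and $\con Z$.
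\end{definition}

All the rules in $R^+$ are propagation rules. So are da Costa's $\con p,\con q\rhd\con(p\,\#\,q)$ and the rule $\con p\lor\con q\rhd\con(p\,\#\,q)$ of the logic \textit{Cilo}, both discussed in \cite[Section~3]{CR}. Throughout this section $R$ is a set of propagation rules.

\subsection{Non-deterministic tables for propagation rules}

Whether a valuation makes the premises of a propagation rule for $\#$ true and its conclusions false depends only on the values $\bar a$ of the variables and the value $c$ of the compound formula. When it does, we say that the rule \emph{excludes} $c$ from the entry $\#(\bar a)$ of $\M_K$. Let $\#_R(\bar a)$ be what remains of this entry after all the exclusions made by $R$. Then a valuation $v$ over $\M_K$ respects $R$ iff
\[
v(\#(A_1,\dots,A_k))\in\#_R(v(A_1),\dots,v(A_k))
\]
for all compound formulas.

Every choice of subsets of the entries of $\M_K$ arises from a finite $R$. Indeed, to exclude just $c$ from $\#(\bar a)$, take as premises the formulas $Z,\neg Z,\con Z$ that are true under these values, and as conclusions those that are false. Some entries may become empty, and this is handled as follows.\footnote{Tables with empty entries are the partial Nmatrices of Baaz, Lahav and Zamansky \cite{BLZ}. The passage from axioms to such tables is a known method; see \cite{CLSZ}.}

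\begin{definition}
A non-empty set $W\subseteq\Bs$ is \emph{total} if $\#_W(\bar a):=\#_R(\bar a)\cap W$ is non-empty for every connective $\#$ and all arguments $\bar a$ from $W$. A maximal total set is a \emph{component} of $R$. For a component $W$, we denote by $\N_W$ the Nmatrix with domain $W$, designated set $\D\cap W$ and entries $\#_W(\bar a)$.
\end{definition}

The range of a valuation that respects $R$ is total. So the valuations that respect $R$ are exactly the valuations over the Nmatrices $\N_W$. Call an assignment of values in $W$ \emph{legal} if its domain is closed under subformulas and it obeys the tables of $\N_W$. By recursion on formulas, every legal assignment extends to a valuation over $\N_W$.

\begin{definition}\label{def.hidden}
For $a,c\in W$, draw an arrow from $a$ to $c$ if $c\in\neg_W(a)\cup\con_W(a)$. A value is \emph{exposed} if it can be reached, by a possibly empty path of arrows, either from a member of an entry of a binary connective of $\N_W$, or from a value that lies on a cycle of arrows (loops included). The other values of $W$ are \emph{hidden}.

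The Nmatrix $\N_W$ is \emph{nearly deterministic} if all its entries are singletons, except possibly the entries $\neg_W(a)$ and $\con_W(a)$ with $a$ hidden.
\end{definition}

In what follows $u,w$ denote finite strings of the connectives $\neg$ and $\con$, and $|u|$ is the length of $u$.

\subsection{Unfolding a nearly deterministic Nmatrix}

At a hidden value only boundedly many choices remain to be made. They can therefore be made in advance and stored in the truth-value.

\begin{definition}\label{def.unfold}
Let $\N_W$ be nearly deterministic. An exposed value $a$ has exactly one \emph{state}, namely $a$ itself. The states of a hidden value $a$ are the triples $(a,s,t)$, where $s$ is a state of a member of $\neg_W(a)$ and $t$ is a state of a member of $\con_W(a)$. This recursion is well-founded, since no cycle passes through a hidden value. Write $\pi(s)$ for the value of which $s$ is a state.

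The \emph{unfolding} $\widehat{\N}_W$ is the deterministic matrix whose elements are the states, with $s$ designated iff $\pi(s)\in\D$. For a binary $\#$, the state $s\,\#\,t$ is the only member of $\#_W(\pi(s),\pi(t))$. On exposed values, $\neg$ and $\con$ act as in $\N_W$. In both cases the result is exposed, and so is a state. Finally, $\neg(a,s,t)=s$ and $\con(a,s,t)=t$.
\end{definition}

\begin{proposition}\label{prop.unfold}
Let $\N_W$ be nearly deterministic. Then:
\begin{enumerate}[(1)]
\item $\widehat{\N}_W$ has at most 18 elements;
\item $\widehat{\N}_W$ and $\N_W$ determine the same logic;
\item for every valuation $\rho$ over $\N_W$, $A\sim_\rho B$ iff $\rho(uA)=\rho(uB)$ whenever $|u|\leq3$;
\item the largest index of a valuation over $\N_W$ is the number of elements of $\widehat{\N}_W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $a\in W$, the member of $\land_W(a,a)$ is exposed and has the same first two coordinates as $a$. So $\bo$ and $\nei$ are never hidden, and each of the pairs $\{T,T_0\}$ and $\{F,F_0\}$ contains at most one hidden value. An entry of $\neg$ has at most two members, and an entry of $\con$ is included in $\D$ or in $\ND$. Hence, with at most one hidden value, there are at most $5+2\cdot3$ states.

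Suppose that there are two hidden values $a$ and $c$, one in each pair. As there is no cycle through them, we may assume that no arrow goes from $c$ to a hidden value. The entry $\neg_W(c)$ is included in the pair containing $a$ and omits $a$, so it is a singleton. Each of $\D$ and $\ND$ contains a hidden value, so $\con_W(c)$ has at most two members. Thus $c$ has at most 2 states. The members of $\neg_W(a)$ then have at most $1+2$ states altogether. Those of $\con_W(a)$, which omits $a$, have at most $2+2$. Thus $a$ has at most 12 states, and the total is at most $4+2+12=18$.

(2) Given a valuation $v$ over $\N_W$, put
\[
\hat v(A)=\begin{cases}v(A)&\text{if $v(A)$ is exposed,}\\
(v(A),\hat v(\neg A),\hat v(\con A))&\text{if $v(A)$ is hidden.}\end{cases}
\]
By Definition~\ref{def.unfold}, $\hat v$ is a valuation over $\widehat{\N}_W$ and $\pi\hat v=v$. Conversely, if $h$ is a valuation over $\widehat{\N}_W$, then $v=\pi h$ is a valuation over $\N_W$, and $\hat v=h$ by induction on the definition of states. This correspondence preserves designation.

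(3) Let $v=v_\rho$, and suppose that $\rho(uA)=\rho(uB)$ for $|u|\leq3$. Then $v(uA)=v(uB)$ for $|u|\leq2$. There are at most two hidden values, so the recursion defining $\hat v$ stops after two steps, and $\hat v(A)=\hat v(B)$. Since $\hat v$ is a homomorphism that determines $\rho$, we get $A\sim_\rho B$. The converse is immediate.

(4) The proof of (3) shows that $\sim_\rho$ is the kernel of $\hat v$. By the correspondence in (2), $\hat v$ can be chosen surjective.
\end{proof}

\subsection{The criterion}

We now show that any other non-deterministic entry requires infinitely many values.

\begin{proposition}\label{prop.split}
Suppose that $\N_W$ is not nearly deterministic. Then:
\begin{enumerate}[(1)]
\item some valuation over $\N_W$ has infinite index;
\item for every finite set $\Phi$ of formulas in $p,q$ there is a valuation $v$ over $\N_W$ such that $p\not\sim_v q$ and $v(A)=v(A^*)$ for all $A\in\Phi$.
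\end{enumerate}
\end{proposition}
\begin{proof}
Fix an entry with two members $c\neq c'$ which is either binary, or unary at an exposed value. In each construction below we give a legal assignment, and $v$ is any valuation extending it.

\medskip\noindent\emph{Case 1: the entry is binary, or its argument can be reached from a member of a binary entry.} Then there are a binary connective $\#$, values $a,b\in W$ and a possibly empty string $u$ with the following property. If $A$ and $B$ have the values $a$ and $b$, the formulas leading from $A\,\#\,B$ to $u(A\,\#\,B)$ can be given values, in accordance with the tables, so that the last one gets $c$, and also so that it gets $c'$.

For (1), take distinct variables $p_i,r_j$ ($i,j\in\mathbb{N}$) with values $a$ and $b$, respectively. Give $u(p_i\,\#\,r_j)$ the value $c$ if $i=j$, and $c'$ otherwise. These choices do not interfere, since different pairs $(i,j)$ involve different compound formulas. The context $u([\,\cdot\,]\,\#\,r_j)$ shows that $p_j\not\sim_v p_i$ for all $i\neq j$.

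For (2), take a valuation $v_0$ over $\N_W$ with $v_0(p)=a$. Give every formula $A$ in $p,q$ the value $v_0(A^*)$. Give a new variable $r$ the value $b$, and give $u(p\,\#\,r)$ and $u(q\,\#\,r)$ the values $c$ and $c'$.

\medskip\noindent\emph{Case 2: the entry is unary, and its argument can be reached from a value $a$ on a cycle.} Going round the cycle forever, we obtain a non-empty string $w$ and a valuation $v_0$ over $\N_W$ such that $v_0(w^ip)=a$ for all $i\geq0$. The path from $a$ to the entry gives a non-empty string $u$ such that, if $A$ has the value $a$, then $uA$ can be given either of the values $c,c'$. For each $i$ choose $c_i\in\{c,c'\}$ with $c_i\neq v_0(uw^ip)$.

For (1), take a variable $p_i$ for each multiple $i$ of $|u|$. For every string $u'$ with $|u'|\leq i|w|$, give $u'p_i$ the value $v_0(u'p)$. Then $w^ip_i$ has the value $a$. The longer subformulas of $uw^ip_i$ have no value yet, so we can continue in such a way that $uw^ip_i$ gets $c_i$. If $i<k$ are multiples of $|u|$, then $|uw^i|\leq k|w|$, and so
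\[
v(uw^ip_k)=v_0(uw^ip)\neq c_i=v(uw^ip_i).
\]
Thus the variables $p_i$ are pairwise inequivalent.

For (2), choose $i$ such that no formula in $\Phi$ has more than $i|w|$ connectives. Give the value $v_0(A^*)$ to every formula $A$ in $p,q$ with at most $i|w|$ connectives, and to every formula $A$ in $p$ alone. As before, continue from $w^iq$ in such a way that $uw^iq$ gets $c_i$. Then $v(uw^iq)\neq v(uw^ip)$.
\end{proof}

\begin{theorem}[Finite-valued semantics for propagation rules]\label{thm.main}
For every set $R$ of propagation rules, the following are equivalent:
\begin{enumerate}[(a)]
\item $\letk+R$ is finitely-valued;
\item $\letk+R$ is 18-valued;
\item $\letk+R$ is finitely equivalential;
\item $\N_W$ is nearly deterministic for every component $W$ of $R$.
\end{enumerate}
When they hold, $\letk+R$ is sound and complete w.r.t.\ the matrices $\widehat{\N}_W$, and it is $n$-valued iff each of them has at most $n$ elements. If, in addition, no entry $\#_R(\bar a)$ is empty, then $\widehat{\N}_{\Bs}$ is a characteristic matrix.
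\end{theorem}
\begin{proof}
Assume (d). By Proposition~\ref{prop.compl}, $\vdash_R$ is determined by the Nmatrices $\N_W$. By Proposition~\ref{prop.unfold}(1)--(2), it is determined by their unfoldings, and (b) holds. Hence so does (a). The claim about $n$ follows from Propositions~\ref{prop.index} and~\ref{prop.unfold}(4). If no entry is empty, $\Bs$ is the only component. For (c), let
\[
E(p,q)=\{up\to uq,\ uq\to up\ :\ |u|\leq3\}.
\]
By Proposition~\ref{prop.unfold}(3), a bivaluation $\rho$ that respects $R$ satisfies $E(A,B)$ iff $A\sim_\rho B$. As $\sim_\rho$ is a congruence compatible with $\rho$, the three conditions on $E$ follow from Proposition~\ref{prop.compl}.

Now assume that (d) fails. Then (a) and (b) fail by Propositions~\ref{prop.split}(1) and~\ref{prop.index}, and (c) fails by Propositions~\ref{prop.split}(2) and~\ref{prop.noneq}.
\end{proof}

Condition (d) is a finite inspection of the tables. So finite-valuedness is decidable for finite sets of propagation rules, in contrast with Theorem~\ref{thm.undec}.

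\begin{proposition}\label{prop.18}
There is a finite set $R$ of propagation rules such that $\letk+R$ has a characteristic matrix with 18 elements and is not 17-valued.
\end{proposition}
\begin{proof}
In each binary entry of $\M_K$ with two members, keep only the member $T$ or $F$. At the arguments $T,F,\bo,\nei$, let $\neg$ and $\con$ be as in $\M_6$. Finally, put
\[
\neg F_0=\{T\},\quad \con F_0=\{\nei,F\},\quad \neg T_0=\{F,F_0\},\quad \con T_0=\{\nei,F,F_0\}.
\]
No entry is empty, and no binary entry contains $T_0$ or $F_0$. No arrow ends at $T_0$, and the only arrow ending at $F_0$ starts at $T_0$. So the hidden values are $T_0$ and $F_0$, and the Nmatrix is nearly deterministic. The value $F_0$ has $1\cdot2$ states and $T_0$ has $3\cdot4$, which makes 18 in all. Apply Theorem~\ref{thm.main}.
\end{proof}

A mild assumption on $R$ rules out hidden values altogether.

\begin{corollary}\label{cor.six}
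Suppose that $\con p$ and $\con(p\land p)$ are interderivable in $\letk+R$. Then $\letk+R$ is finitely-valued iff it is six-valued, iff all the entries of all the $\N_W$ are singletons.
\end{corollary}
\begin{proof}
Given $a\in W$, take a valuation $v$ over $\N_W$ with $v(p)=a$. By the hypothesis $v(p\land p)=a$, so $a$ is exposed. Thus no value is hidden, and Theorem~\ref{thm.main} applies.
\end{proof}

The tables of $R^+$ are those of $\M_6$ \cite[Proposition~3.8]{CR}. So the completeness theorem for \letkp\ is the instance $R=R^+$ of Theorem~\ref{thm.main}. The next result says that its hypotheses are sharp.

\begin{corollary}[Minimality of \letkp]\label{cor.minimal}
Let $R$ be a set of propagation rules such that $\letk+R$ is strictly weaker than \letkp. Then $\letk+R$ is neither finitely-valued nor algebraizable.
\end{corollary}
\begin{proof}
For each rule $\Gamma\rhd\Delta$ of $R$ we have $\Gamma\models_{\M_6}\bigvee\Delta$, so every valuation over $\M_6$ respects $R$. Hence each entry $\#_R(\bar a)$ contains the corresponding value of $\M_6$. It follows that $\Bs$ is the only component and, since $a\land a=a$ in $\M_6$, that every value is exposed. If all the entries were singletons, the logic would be that of $\M_6$. So conditions (a) and (c) of Theorem~\ref{thm.main} fail.
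\end{proof}

\begin{remark}
(1) The corollary applies when any one of the fifteen rules of $R^+$ is deleted. Indeed, each of the four rules for a binary connective is the only one that excludes one of $T,T_0,F,F_0$ from entries of that connective. One of the two rules for $\neg$ excludes $T_0,F_0$ and the other excludes $T,F$. The axiom is the only rule for $\con$.

\smallskip\noindent(2) Avron and Lev \cite{AL} proved that a \emph{two-valued} Nmatrix with a non-deterministic entry never determines a finitely-valued logic. Proposition~\ref{prop.18} shows that this fails for the refinements of $\M_K$, and Theorem~\ref{thm.main} identifies all the exceptions. Arguments in the style of Dugundji showing that particular logics of formal inconsistency have no finite matrix can be found in \cite{CC}.
\end{remark}

\section{Extending \letkp: the 430 logics}\label{sec.ext}

An \emph{extension} of \letkp\ is any logic that contains it. If the extension is obtained by rules in the sense of Section~\ref{sec.rules}, it is six-valued by Proposition~\ref{prop.index}. In general, however, an extension need not be finitary, and its rules need not be applicable under hypotheses that are later discharged. Such extensions of a six-valued logic may fail to be finitely-valued.

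\begin{proposition}\label{prop.wild}
There is a set $R$ of propagation rules such that $\letk+R$ has a six-valued characteristic matrix and has an extension that is not finitely-valued.
\end{proposition}
\begin{proof}
Choose in each entry of $\M_K$ a value other than $T$ and $F$. Let $\M$ be the resulting matrix, and let $R$ have these tables. Let $\Lg$ be the least logic containing $\vdash_R$ in which $\con p\vdash q$. Given $n\geq1$, put $\Gamma=\{\con p_i\lor\con p_j:0\leq i<j\leq n\}$.

Consider a model of $\Lg$ with at most $n$ elements and a valuation that designates $\Gamma$. Two of the $p_i$ get the same value, so some $\con p_i\lor\con p_i$ is designated. Hence $\con p_i$ and $q$ are designated. Thus $q$ follows from $\Gamma$ in all such models.

On the other hand, the tuples outside $\{T,F\}^{n+1}$ form a submatrix of $\M^{n+1}$ in which $\con p$ is never designated. This submatrix is a model of $\Lg$. Send $p_i$ to the tuple with $T_0$ at position $i$ and $T$ elsewhere, and send $q$ to $(F_0,\dots,F_0)$. This shows that $\Gamma\nvdash_{\Lg}q$. So $\Lg$ is not $n$-valued.
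\end{proof}

We shall see that \letkp\ is expressive enough to prevent this. In the rest of this section, unless another matrix is mentioned, valuations are taken over $\M_6$.

\subsection{The connectives definable in \letkp}

Write $\langle\bar a\rangle$ for the subalgebra of $\M_6$ generated by a non-empty tuple $\bar a$. Subalgebras are regarded as matrices, with the designated values inherited from $\M_6$.

\begin{proposition}\label{prop.sub}
The subalgebras of $\M_6$ are $S_2=\{T,F\}$, $S_3=\{T,\bo,F\}$, $S_4=\{T,T_0,F_0,F\}$, $S_\bo=S_4\cup\{\bo\}$, $S_\nei=S_4\cup\{\nei\}$ and $S_6=\Bs$. Each is generated by at most two values.
\end{proposition}
\begin{proof}
Every subalgebra contains $T=\con\con a$ and $F$. It contains $T_0$ iff it contains $F_0$, and if it contains $\nei$ then it contains $\nei\to\nei=T_0$. This leaves the six sets listed. They are closed under the operations of Definition~\ref{def.m6}, and are generated by $T$; $\bo$; $T_0$; $\bo,T_0$; $\nei$; and $\bo,\nei$, respectively.
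\end{proof}

Ordered by inclusion, they form the following poset $\mathcal{S}$:\footnote{The logics of $S_2$ and $S_3$, classical logic and \textit{J3}, are among those considered in \cite{MRCF}.}
\[
\xymatrix@R=14pt@C=20pt{
S_3\ar@{-}[r] & S_\bo\ar@{-}[r] & S_6\\
S_2\ar@{-}[r]\ar@{-}[u] & S_4\ar@{-}[r]\ar@{-}[u] & S_\nei\ar@{-}[u]
}
\]
Here the order increases upwards and to the right.

\begin{proposition}\label{prop.func}
A function $f:\Bs^k\to\Bs$, with $k\geq1$, is the truth-function of a formula in $p_1,\dots,p_k$ iff $f(\bar a)\in\langle\bar a\rangle$ for every $\bar a$.
\end{proposition}
\begin{proof}
The condition is clearly necessary. For the converse, note that $\bot=\neg\con\con p$ always has the value $F$. The formula $J(p)=(p\to\bot)\to\bot$ has the value $T$ on $\D$ and $F$ on $\ND$. So $J(p)$, $J(\neg p)$ and $\con p$ take the value $T$ or $F$ according as the first, second and third coordinate of the value of $p$ is 1 or 0. A conjunction of such formulas and their negations gives, for each $\bar a$, a formula $\chi_{\bar a}$ with the value $T$ at $\bar a$ and $F$ elsewhere. Choose a formula $A_{\bar a}$ with the value $f(\bar a)$ at $\bar a$. Since $T$ and $F$ are the top and the bottom of the lattice, $\bigvee_{\bar a}(\chi_{\bar a}\land A_{\bar a})$ defines $f$.
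\end{proof}

\subsection{Soundness and completeness of the extensions}

For a non-empty $X\subseteq\mathcal{S}$, let $\Pi X$ be the product of the matrices in $X$, where a tuple is designated iff all its coordinates are. Then:
\begin{equation}\label{eq.prod}
\Gamma\models_{\Pi X}A\ \text{ iff }\ \Gamma\text{ is unsatisfiable in some }S\in X,\text{ or }\Gamma\models_S A\text{ for all }S\in X.
\end{equation}
Let $\Lg$ be an extension of \letkp. A \emph{theory} of $\Lg$ is a set of formulas closed under $\vdash_{\Lg}$, and it is \emph{proper} if it is not $\For$. By Theorem~\ref{thm.CR}, a formula belongs to a theory $\Theta$ iff it is satisfied by every valuation that satisfies $\Theta$. Let $X(\Theta)\subseteq\mathcal{S}$ be the set of ranges of the valuations that satisfy $\Theta$. It is non-empty if $\Theta$ is proper.

\begin{proposition}\label{prop.theory}
If $\Theta$ is a proper theory of $\Lg$, then $\Pi X(\Theta)$ is a model of $\Lg$. Moreover, $\Theta\not\models_{\Pi X(\Theta)}A$ for every $A\notin\Theta$.
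\end{proposition}
\begin{proof}
The second claim follows from (\ref{eq.prod}). For the first, let $X=X(\Theta)$ and let $p_1,p_2,\dots$ be all the variables. For each $S\in X$ fix a valuation $v_S$ with range $S$ that satisfies $\Theta$. Write $\bar v$ for the tuple $(v(p_1),\dots,v(p_k))$. We can choose $k$ so large that:
\begin{enumerate}[(i)]
\item $\langle\bar v_S\rangle=S$ for every $S\in X$;
\item $\langle\bar v\rangle$ includes a member of $X$, for every $v$ that satisfies $\Theta$.
\end{enumerate}
Indeed, for each single $v$ satisfying $\Theta$, the algebra $\langle\bar v\rangle$ is the range of $v$ once $k$ is large. This gives (i). The valuations satisfying $\Theta$ form a closed subset of the compact space $\Bs^{\mathbb{N}}$, and the conditions in (ii), for $k=1,2,\dots$, define an increasing open cover of it. This gives (ii).

For each $\bar a\in\Bs^k$ such that $\langle\bar a\rangle$ includes a member of $X$, choose such a member $S(\bar a)$, taking $\langle\bar a\rangle$ itself if it is in $X$.

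Now suppose that $\Gamma\vdash_{\Lg}A$, and let $(w_S)_{S\in X}$ be a valuation over $\Pi X$ that satisfies $\Gamma$. By Proposition~\ref{prop.func}, for each variable $r$ there is a formula $\sigma(r)$ in $p_1,\dots,p_k$ whose value at $\bar a$ is $w_{S(\bar a)}(r)$, whenever $S(\bar a)$ is defined. By (ii), every $v$ that satisfies $\Theta$ has $v\sigma=w_{S(\bar v)}$, and so satisfies $\sigma\Gamma$. Hence $\sigma\Gamma\subseteq\Theta$. By structurality, $\sigma A\in\Theta$. By (i), $w_S=v_S\sigma$ for each $S\in X$, so every $w_S$ satisfies $A$.
\end{proof}

Applying this to the theory generated by $\Gamma$, whenever $\Gamma\nvdash_{\Lg}A$, we see that \emph{$\Lg$ is determined by its models of the form $\Pi X$}. We now find inferences that detect these models. Write $\up X$ and $\dn X$ for the upward and downward closures of $X$ in $\mathcal{S}$.

\begin{definition}
Let $U\subseteq\mathcal{S}$ be an up-set and $S\in U$. By Proposition~\ref{prop.func}, there are formulas $G_U(p,q)$ and $H_S(p,q)$, taking only the values $T$ and $F$, such that $G_U$ is $T$ at $(a,c)$ iff $\langle a,c\rangle\in U$, and $H_S$ is $F$ at $(a,c)$ iff $\langle a,c\rangle=S$. Let $r(S,U)$ be the inference from $G_U$ to $H_S$. The \emph{profile} of $\Lg$ is the map that sends each up-set $U$ to the down-set
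\[
d_{\Lg}(U)=\dn\{S\in U\ :\ r(S,U)\text{ does not hold in }\Lg\}.
\]
\end{definition}

The nine non-empty up-sets of $\mathcal{S}$ have $1,2,2,3,3,4,4,5,6$ elements, so there are thirty inferences $r(S,U)$. By Proposition~\ref{prop.sub}, $G_U$ is satisfiable in $S'$ iff $S'\in U$, and $r(S,U)$ fails in $S'$ iff $S\subseteq S'$. By (\ref{eq.prod}), $r(S,U)$ fails in $\Pi Y$ iff $Y\subseteq U$ and $S\in\dn Y$. Hence, if $\Lg$ is determined by $\{\Pi Y:Y\in\mathcal{Y}\}$, then
\begin{equation}\label{eq.profile}
d_{\Lg}(U)=\bigcup\{\dn Y\ :\ Y\in\mathcal{Y},\ Y\subseteq U\}.
\end{equation}

\begin{proposition}\label{prop.profile}
$\Pi X$ is a model of $\Lg$ iff $X\subseteq d_{\Lg}(\up X)$. Consequently, two extensions with the same profile are equal.
\end{proposition}
\begin{proof}
Use (\ref{eq.profile}) with $\mathcal{Y}$ the set of all $Y$ such that $\Pi Y$ is a model of $\Lg$. The `only if' part is immediate. For the `if' part, suppose that $\Gamma\vdash_{\Lg}A$ and that $\Gamma$ is satisfiable in every member of $X$. Let $S\in X$. There is $Y\in\mathcal{Y}$ with $Y\subseteq\up X$ and $S\in\dn Y$. Then $\Gamma$ is satisfiable in every member of $Y$. By (\ref{eq.prod}), $A$ follows from $\Gamma$ in every member of $Y$, and hence in $S$. So $\Gamma\models_{\Pi X}A$.
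\end{proof}

\begin{theorem}[Soundness and completeness of the extensions of \letkp]\label{thm.ext}
Every extension $\Lg$ of \letkp\ is sound and complete w.r.t.\ a finite set of matrices $\Pi X$ with at most 150 elements each. It is the least extension of \letkp\ in which certain of the thirty inferences $r(S,U)$ hold. In particular, $\Lg$ is finitary, finitely axiomatizable and decidable.
\end{theorem}
\begin{proof}
We have seen that $\Lg$ is determined by matrices $\Pi X$. Let $X_0$ be the set of minimal members of $X$. A set of formulas is unsatisfiable in some member of $X$ iff it is unsatisfiable in some member of $X_0$. By (\ref{eq.prod}), $\Pi X$ can be replaced by the matrices $\Pi(X_0\cup\{S\})$ with $S\in X$. An antichain of $\mathcal{S}$ has at most two members, so each of these has at most three distinct factors, and at most $5\cdot5\cdot6=150$ elements.

Let $\Lg'$ be the least extension of \letkp\ containing those $r(S,U)$ that hold in $\Lg$. As $\Lg'\subseteq\Lg$, the same inferences $r(S,U)$ hold in both logics. So they have the same profile, and $\Lg'=\Lg$.
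\end{proof}

\begin{proposition}\label{prop.150}
The logic of $S_\bo\times S_\nei\times S_6$ is not 149-valued.
\end{proposition}
\begin{proof}
Let $\Lg$ be this logic and let $Y=\{S_\bo,S_\nei,S_6\}$, which is an up-set. The inference $r(S_6,Y)$ fails in $\Lg$. So any set of matrices determining $\Lg$ contains a matrix $\M$ with a valuation $h$ that designates $G_Y$ but not $H_{S_6}$. The formulas designated by $h$ form a proper theory $\Theta$. Put $X=X(\Theta)$. Since $G_Y\in\Theta$ and $H_{S_6}\notin\Theta$, we have $S_6\in X\subseteq Y$. By Propositions~\ref{prop.theory} and~\ref{prop.profile}, $d_{\Lg}(\up X)\neq\emptyset$, so $Y\subseteq\up X$ by (\ref{eq.profile}). Therefore $X=Y$.

Take valuations $v_1,v_2,v_3$ that satisfy $\Theta$ and have ranges $S_\bo,S_\nei,S_6$. For large $k$ the tuples $\bar v_i$ generate these ranges, and so are distinct. By Proposition~\ref{prop.func}, $(v_1,v_2,v_3)$ maps $\For$ onto $\Pi Y$.

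Suppose that $h(A)=h(B)$. For every string $u$ we have $h(uA\to uB)=h(uB\to uA)=h(uA\to uA)$, so $uA\to uB$ and $uB\to uA$ are in $\Theta$. Taking $|u|\leq1$, we get $v_i(A)=v_i(B)$ for $i=1,2,3$. Hence $h$ takes at least 150 values.
\end{proof}

\subsection{On the number of extensions}

Say that a down-set is \emph{anchored} at an up-set $U$ if it has the form $\dn X$ with $\up X=U$. Given a map $d$ from up-sets to down-sets, let $j(U)$ be the union of the $d(U')$ over the up-sets $U'\subsetneq U$.

\begin{proposition}\label{prop.admissible}
The map $d$ is the profile of an extension iff $d(\emptyset)=\emptyset$ and, for each non-empty $U$, either $d(U)=j(U)$, or $d(U)$ includes $j(U)$ and is anchored at $U$.
\end{proposition}
\begin{proof}
Let $d$ be given by (\ref{eq.profile}). Clearly $d(U)\supseteq j(U)$. If no $Y\in\mathcal{Y}$ has $\up Y=U$, then $d(U)=j(U)$. Otherwise the union $X$ of the members of $\mathcal{Y}$ included in $U$ has $\up X=U$ and $\dn X=d(U)$.

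Conversely, for each $U$ with $d(U)\neq j(U)$ choose $X_U$ such that $\up X_U=U$ and $\dn X_U=d(U)$. By (\ref{eq.profile}) and induction on $U$, the logic of the matrices $\Pi X_U$ has profile $d$.
\end{proof}

We name an antichain of $\mathcal{S}$ by the subscripts of its members; thus $3\nei$ is $\{S_3,S_\nei\}$. An up-set is written $\up\alpha$, where $\alpha$ is its antichain of minimal members. A down-set is named simply by its antichain of maximal members. Reading off the diagram of $\mathcal{S}$, we obtain:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$U$ & maximal up-sets properly in $U$ & down-sets anchored at $U$\\ \hline\hline
$\up6$ & $\emptyset$ & $6$\\
$\up\bo$ & $\up6$ & $\bo,\ 6$\\
$\up\nei$ & $\up6$ & $\nei,\ 6$\\
$\up\bo\nei$ & $\up\bo,\ \up\nei$ & $\bo\nei,\ 6$\\
$\up3$ & $\up\bo$ & $3,\ \bo,\ 6$\\
$\up3\nei$ & $\up3,\ \up\bo\nei$ & $3\nei,\ \bo\nei,\ 6$\\
$\up4$ & $\up\bo\nei$ & $4,\ \nei,\ \bo,\ \bo\nei,\ 6$\\
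$\up34$ & $\up3\nei,\ \up4$ & $34,\ 3\nei,\ \bo,\ \bo\nei,\ 6$\\
$\up2$ & $\up34$ & all nine non-empty down-sets\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm.count}
The logic \letkp\ has exactly 430 extensions, counting itself and the inconsistent logic. Exactly 32 of the consistent ones have a single characteristic matrix, and for these the matrix can be taken finite.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop.profile} and~\ref{prop.admissible}, we must count the ways of choosing $d(U)$ for the rows of the table, from top to bottom. In each row, $j(U)$ is the union of the values of $d$ at the up-sets in the second column. The options for $d(U)$ are $j(U)$ and the down-sets in the third column that include it.

The first four rows can be filled in 17 ways. Classified by the values that matter later, they are:
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
d(\up\bo) & \emptyset&\emptyset&\emptyset&\emptyset&\bo&\bo&\bo&6\\
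d(\up\bo\nei) & \emptyset&\nei&\bo\nei&6&\bo&\bo\nei&6&6\\ \hline
\text{ways} & 1&1&2&3&1&2&3&4\\ \hline
\end{array}
\]
Choosing next $d(\up3)$ and $d(\up3\nei)$ gives 68 ways. They are classified below by $d(\up\bo\nei)$ (rows) and $d(\up3\nei)$ (columns). The last column lists the options for $d(\up4)$.
\[
\begin{array}{|c||c|c|c|c|c|c|c||l|}
\hline
 & \emptyset&3&\nei&\bo&3\nei&\bo\nei&6& d(\up4)\\ \hline\hline
\emptyset &1&1&0&1&2&3&4& \emptyset,\ 4,\ \nei,\ \bo,\ \bo\nei,\ 6\\
\nei &0&0&1&0&2&3&4& \nei,\ \bo\nei,\ 6\\
\bo &0&0&0&1&0&1&2& \bo,\ \bo\nei,\ 6\\
\bo\nei &0&0&0&0&0&8&12& \bo\nei,\ 6\\
6 &0&0&0&0&0&0&22& 6\\ \hline
\end{array}
\]
After $d(\up4)$ is chosen there are 176 ways, which we classify by $j(\up34)=d(\up3\nei)\cup d(\up4)$. It remains to choose $d(\up34)$, and then any down-set including it as $d(\up2)$. The last line below gives the number of these completions.
\[
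\begin{array}{|c||c|c|c|c|c|c|c|c|c|}
\hline
j(\up34) & \emptyset&3&4&34&\nei&3\nei&\bo&\bo\nei&6\\ \hline\hline
\text{ways} &1&1&1&1&2&9&6&43&112\\
\text{down-sets including } j(\up34) &10&6&7&5&4&3&3&2&1\\
\text{completions} &24&20&21&14&10&6&6&3&1\\ \hline
\end{array}
\]
The total is $24+20+21+14+20+54+36+129+112=430$.

Now let $\Lg$ be consistent and have a characteristic matrix $\M$, of any cardinality. Choose a valuation $h$ over $\M$ whose range contains, for each $r(S,U)$ failing in $\M$, two elements that witness the failure. There is at least one such inference, since only the inconsistent logic has the empty profile. Let $\Theta$ be the proper theory designated by $h$. Each $r(S,U)$ that fails in $\Lg$ has an instance with its premise in $\Theta$ and its conclusion outside $\Theta$. By Proposition~\ref{prop.theory}, the same inferences $r(S,U)$ fail in $\Lg$ and in $\Pi X(\Theta)$. So $\Lg$ is the logic of $\Pi X(\Theta)$.

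By (\ref{eq.profile}), the profile of the logic of $\Pi X$ determines, and is determined by, the pair $(\up X,\dn X)$. These pairs are listed in the table preceding the theorem, and there are $1+2+2+2+3+3+5+5+9=32$ of them.
\end{proof}

\begin{remark}
Proposition~\ref{prop.func} says that the algebra of $\M_6$ is semi-primal in the sense of Foster and Pixley \cite{FP}, so it generates a discriminator variety. The subquasivarieties of discriminator varieties were studied in general by Blanco, Campercholi and Vaggione \cite{BCV}, and the use of products of simple algebras belongs to that theory. The direct argument given here also covers non-finitary extensions, and yields the axioms and the exact figures for \letkp.
\end{remark}

\section{Dropping the implication: the logics \letfm\ and \letfp}\label{sec.letf}

The logics \letfm\ and \letfp\ are obtained from \letk\ and \letkp\ by removing $\to$ and the rules for it. Theorem~\ref{thm.letk} and the completeness part of Theorem~\ref{thm.CR} hold for them, once the clauses and tables for $\to$ are deleted \cite[Section~5]{CR}.

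In Sections~\ref{sec.rules} and~\ref{sec.prop}, the implication was needed only to prove that certain logics are finitely equivalential or algebraizable. The rules $Q$ of Theorem~\ref{thm.undec} do not contain it. The bound in Proposition~\ref{prop.unfold} and the example in Proposition~\ref{prop.18} do not depend on its table. The same proofs therefore give the following, with all definitions read in the signature $\{\land,\lor,\neg,\con\}$.

\begin{theorem}
\begin{enumerate}[(1)]
\item For a set $R$ of propagation rules, $\letfm+R$ is finitely-valued iff it is 18-valued, iff $\N_W$ is nearly deterministic for every component $W$. The bound 18 is optimal. If $\letfm+R$ is strictly weaker than \letfp, it is not finitely-valued.
\item For an arbitrary set $R$ of rules, $\letfm+R$ is $n$-valued iff it derives the rules of $\Tab_n$. For finite $R$, it is undecidable whether $\letfm+R$ is finitely-valued.
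\end{enumerate}
\end{theorem}

\begin{remark}
The other results do need the implication. Up to the choice of primitive connectives, \letfp\ is the degree-preserving logic of involutive Stone algebras \cite[Proposition~5.4]{CR}. Marcelino and Rivieccio \cite{MR} proved that this logic is not protoalgebraic and has uncountably many finitary extensions. The first fact shows that condition (c) cannot be kept in Theorem~\ref{thm.main} for \letfm. Since there are only countably many finitely-valued logics, the second shows that Theorem~\ref{thm.ext} fails for \letfp.
\end{remark}

One question is left open. By Theorem~\ref{thm.ext} and Proposition~\ref{prop.wild}, some six-valued systems $\letk+R$ have only finitely-valued extensions and others do not. We do not know a condition on the tables of $R$ that separates the two cases.

\begin{thebibliography}{99}

\bibitem{AL} A.~Avron and I.~Lev. Non-deterministic multiple-valued structures. \emph{Journal of Logic and Computation}, 15:241--261, 2005.

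\bibitem{BLZ} M.~Baaz, O.~Lahav, and A.~Zamansky. Finite-valued semantics for canonical labelled calculi. \emph{Journal of Automated Reasoning}, 51:401--430, 2013.

\bibitem{Berger} R.~Berger. \emph{The Undecidability of the Domino Problem}. Memoirs of the AMS 66, 1966.

\bibitem{BCV} J.~Blanco, M.~Campercholi, and D.~Vaggione. The subquasivariety lattice of a discriminator variety. \emph{Advances in Mathematics}, 159:18--50, 2001.

\bibitem{BP} W.~J. Blok and D.~Pigozzi. \emph{Algebraizable Logics}. Memoirs of the AMS 396, 1989.

\bibitem{CFM} C.~Caleiro, P.~Filipe, and S.~Marcelino. Equivalence of finite non-deterministic logical matrices is undecidable. arXiv:2412.14057, 2024.

\bibitem{CMR} C.~Caleiro, S.~Marcelino, and U.~Rivieccio. Characterizing finite-valuedness. \emph{Fuzzy Sets and Systems}, 345:113--125, 2018.

\bibitem{CC} W.~Carnielli and M.~E. Coniglio. \emph{Paraconsistent Logic: Consistency, Contradiction and Negation}. Springer, 2016.

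\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{CLSZ} A.~Ciabattoni, O.~Lahav, L.~Spendier, and A.~Zamansky. Taming paraconsistent (and other) logics: an algorithmic approach. \emph{ACM Transactions on Computational Logic}, 16(1), 2014.

\bibitem{CR} M.~E. Coniglio and A.~Rodrigues. On six-valued logics of evidence and truth expanding Belnap-Dunn four-valued logic. arXiv:2209.12337. Published as: From Belnap-Dunn four-valued logic to six-valued logics of evidence and truth, \emph{Studia Logica}, 112, 2024.

\bibitem{Font} J.~M. Font. \emph{Abstract Algebraic Logic: An Introductory Textbook}. College Publications, 2016.

\bibitem{FP} A.~L. Foster and A.~F. Pixley. Semi-categorical algebras I: Semi-primal algebras. \emph{Mathematische Zeitschrift}, 83:147--169, 1964.

\bibitem{GMMR} V.~Greati, S.~Marcelino, J.~Marcos, and U.~Rivieccio. Adding an implication to logics of perfect paradefinite algebras. \emph{Mathematical Structures in Computer Science}, 2024. arXiv:2309.06764.

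\bibitem{MR} S.~Marcelino and U.~Rivieccio. Logics of involutive Stone algebras. \emph{Soft Computing}, 26, 2022. arXiv:2102.05455.

\bibitem{MRCF} M.~Martins, A.~Rodrigues, M.~E. Coniglio, and A.~Freire. On many-logic modal structures and information-based logics. arXiv:2605.07898, 2026.

\bibitem{Moore} E.~F. Moore. Gedanken-experiments on sequential machines. In \emph{Automata Studies}, pages 129--153. Princeton University Press, 1956.

\bibitem{RC} A.~Rodrigues and M.~E. Coniglio. Positive, negative, and reliable information in a first-order logic of evidence and truth. arXiv:2604.18526, 2026.

\end{thebibliography}

\end{document}
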